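\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{resA}{Tensor products}
\newtheorem*{resB}{Local cohomology}
\newtheorem*{resC}{Torsion products}
\newtheorem*{resD}{Low degrees}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\newtheorem*{exa*}{Example}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Ltp}{\otimes^{\mathbf L}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
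\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Cy}{Z}

\begin{document}

\title[Products of Gorenstein injective modules]{Tensor and torsion products\\ of Gorenstein injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the commutative noetherian rings over which tensor products of Gorenstein injective modules are Gorenstein injective: they are the generically Gorenstein rings. No Cohen--Macaulay hypothesis and no dualizing complex is required. The main step shows that a local ring is Gorenstein if its first non-zero local cohomology module is Gorenstein injective.

Torsion products are more restrictive. They all preserve Gorenstein injectivity if and only if the ring is the product of a regular ring and an artinian Gorenstein ring. Over Cohen--Macaulay rings we also decide, for each $n\ge2$, when this holds in degrees at most $n$.
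\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $R$ be a commutative noetherian ring. Call it \emph{generically Gorenstein} if $R_\p$ is Gorenstein for every $\p\in\Ass R$. Tensor products of injective $R$-modules are injective precisely when $R$ is generically Gorenstein, and all torsion products of injective modules are injective precisely when $R$ is Gorenstein; see Enochs and Jenda~\cite{EJ91}.

The corresponding problem for Gorenstein injective modules was taken up by Enochs and Huang~\cite{EH}. They proved that this class is closed under tensor products if $R$ is Gorenstein of finite Krull dimension. Feickert and Sather-Wagstaff~\cite{FSW} extended that result to generically Gorenstein Cohen--Macaulay rings with a dualizing module. They also gave an artinian ring over which the class is not closed under tensor products, and a hypersurface over which it is not closed under torsion products. This leaves the problem of describing the rings that have either closure property. We solve it here for all commutative noetherian rings.
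\begin{equation*}
\ast\ \ \ast\ \ \ast
\end{equation*}
For tensor products the answer is the same as for injective modules. The numbers in parentheses locate the statements in the text.

\begin{resA}[\ref{thm:tensor}]
The following conditions are equivalent.
\begin{itemize}
\item[$(i)$] $R$ is generically Gorenstein.
\item[$(ii)$] $G\otimes_RG'$ is Gorenstein injective whenever $G$ and $G'$ are.
\item[$(iii)$] $I\otimes_RI'$ has finite Gorenstein injective dimension for all injective modules $I$ and $I'$.
\end{itemize}
\end{resA}

The difficulty lies with embedded primes. Over a local ring of depth zero, the tensor square of the injective hull of the residue field is non-zero and of finite length. If it is injective, then the ring is artinian. No such argument is available when the module is only Gorenstein injective; the Gorenstein version of Bass' question is discussed in~\cite{CFH}. We use instead the flip of the two tensor factors. It leads to the next criterion, which is known for Cohen--Macaulay rings; see Yoshizawa~\cite{Yos} and Zargar and Zakeri~\cite{ZZ}.

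\begin{resB}[\ref{cor:lc}]
A local ring $(R,\m)$ of depth $d$ is Gorenstein if and only if\/ $\Ho^d_\m(R)$ is Gorenstein injective.
\end{resB}

For torsion products the analogy with injective modules breaks down.

\begin{resC}[\ref{thm:inj}, \ref{cor:all}]
The modules $\Tor^R_i(G,G')$ are Gorenstein injective for all $i\ge0$ and
\begin{itemize}
\item[\rm(a)] all injective $G,G'$ if and only if $R$ is Gorenstein;
\item[\rm(b)] all Gorenstein injective $G,G'$ if and only if $R$ is the product of a regular ring and an artinian Gorenstein ring.
\end{itemize}
\end{resC}

\noindent
Either factor in (b) may be zero. In a bounded range of degrees, singularities of codimension two play a special role.

\begin{resD}[\ref{thm:low}]
Let $R$ be Cohen--Macaulay and let $n\ge2$. The functors $\Tor^R_0,\dots,\Tor^R_n$ preserve Gorenstein injectivity if and only if each local ring $R_\p$ of dimension at most $n$ is regular, or Gorenstein of dimension $0$, or Gorenstein of dimension $n=2$.
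\end{resD}

\begin{exa*}
Let $k$ be a field. The class of Gorenstein injective modules is
\begin{itemize}
\item[(a)] not closed under tensor products over $k[[x,y]]/(x^2,xy)$;
\item[(b)] closed under $\Tor_0$, $\Tor_1$, and $\Tor_2$, but not under $\Tor_3$, over the ring $k[[x,y,z]]/(xy-z^2)$.
\end{itemize}
\end{exa*}

We note two limitations. First, we do not classify the rings that have the closure property in degrees at most $n$ when $n=1$, or when $0<n<\infty$ and the ring is not Cohen--Macaulay. Second, Theorem~\ref{thm:ext} concerns the modules $\Ext^i(D,R)$ for a dualizing complex $D$, but it does not settle the commutative Tachikawa conjecture of Avramov, Buchweitz, and \c{S}ega~\cite{ABS}. It assumes that the first non-zero one of these modules is totally reflexive. That assumption cannot be dropped: B\"ohmler and Marczinzik~\cite{BM} found an artinian ring that is not Gorenstein and has $\Ext^1(D,R)=0$.

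\section{Gorenstein injective modules}

\noindent
All rings are commutative and noetherian. Complexes are indexed homologically, $\Sigma$ is the shift, and $\Cy_i(T)$ is the module of cycles of $T$ in degree $i$. We write $E(\p)$ for the injective hull of $R/\p$. Every injective module is a direct sum of modules of this form.

\begin{ipg}
\label{gi}
An acyclic complex $T$ of injective modules is \emph{totally acyclic} if $\Hom_R(I,T)$ is acyclic for every injective module $I$. The cycle modules of such complexes are called \emph{Gorenstein injective}. If a module has Gorenstein injective dimension at most $n$, then the $n^{\rm th}$ cosyzygy in each of its injective resolutions is Gorenstein injective; see \cite[thm.~2.22]{Hol}. Over a Gorenstein local ring of dimension $n$, every module has Gorenstein injective dimension at most $n$; see \cite[ch.~6]{Chr}.
\end{ipg}

\begin{ipg}
\label{acyclic}
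Let $T$ be any acyclic complex of injective $R$-modules.
\begin{itemize}
\item[(a)] One has $\Ext^{>0}_R(F,\Cy_i(T))=0$ for every flat module $F$ and every $i$, by the cotorsion periodicity theorem of Bazzoni, Cort\'es-Izurdiaga, and Estrada~\cite{BCE}. In particular, $\Hom_R(F,T)$ is acyclic.
\item[(b)] For every ideal $\mathfrak a$ the torsion subcomplex $\Gamma_{\mathfrak a}T$ is acyclic; see \cite[lem.~3.5.1]{Lip}.
\end{itemize}
\end{ipg}

\begin{ipg}
\label{gdim}
Let $S$ be a local ring and set $(-)^*=\Hom_S(-,S)$. A finitely generated module $M$ is \emph{totally reflexive} if it is reflexive and $\Ext^{>0}_S(M\oplus M^*,S)=0$; this includes $M=0$. We use the following facts from \cite{AB} and \cite[chs.~1 and 4]{Chr}.
\begin{itemize}
\item[(a)] The totally reflexive modules are the cycle modules of the acyclic complexes $L$ of finitely generated free modules with $L^*$ acyclic. Total reflexivity passes to duals, to direct summands, to localizations, and to reductions modulo $S$-regular elements. Over a Gorenstein ring it is equivalent to being maximal Cohen--Macaulay or zero.
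\item[(b)] If $M\ne0$ has finite G-dimension, that is, a finite resolution by totally reflexive modules, then this dimension equals
\begin{equation*}
\depth S-\depth_SM\;=\;\sup\{\,i\mid\Ext^i_S(M,S)\ne0\,\}\:.
\end{equation*}
\item[(c)] Let $L_1\to L_0\to M\to0$ be a finite free presentation and let $C$ be the cokernel of $L_0^*\to L_1^*$. Then $M$ is totally reflexive if and only if $C$ is, and $\Ext^1_S(C,S)$ is the kernel of $M\to M^{**}$.
\end{itemize}
\end{ipg}

\begin{lem}
\label{lem:tac}
Let $T$ be an acyclic complex whose terms are direct sums of modules $E(\p)$ with $R_\p$ Gorenstein. Then $T$ is totally acyclic.
\end{lem}

\begin{proof}
It suffices to show that $\Hom_R(E(\q),T)$ is acyclic for each prime $\q$. If $R_\q$ is not Gorenstein, then $\q$ is contained in none of the primes that occur in $T$, so this complex is zero. If $R_\q$ is Gorenstein, then $E(\q)$ has finite flat dimension, say $j$. Now \ref{acyclic}(a) yields
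\begin{equation*}
\Ext^1_R(E(\q),\Cy_i(T))\cong\Ext^{j+1}_R(E(\q),\Cy_{i+j}(T))=0\quad\text{for all }i\:.\qedhere
\end{equation*}
\end{proof}

The next lemma is a form of Matlis duality. We include a proof because $\p$ need not be maximal and $R$ need not have a dualizing complex.

\begin{lem}
\label{lem:matlis}
Let $\p$ be a prime ideal and $S$ be the completion of $R_\p$. Set $E=E(\p)$ and $(-)^\vee=\Hom_S(-,E)$. Let $M$ be a finitely generated $S$-module.
\begin{itemize}
\item[\rm(a)] If $M^\vee$ is Gorenstein injective over $R$, then $M$ is totally reflexive. The converse holds if $S$ is Gorenstein.
\item[\rm(b)] If $M^\vee$ has finite Gorenstein injective dimension over $R$, then $M$ has finite G-dimension.
\end{itemize}
\end{lem}

\begin{proof}
A resolution $L\to M$ by finitely generated free $S$-modules gives an injective resolution $M^\vee\to L^\vee$ over $R$. Hence (b) follows from (a) and \ref{gi}. As $\Hom_R(E,E)$ is $S$, the same resolution gives
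\begin{equation}
\label{eq:ext}
\Ext^i_R(E,M^\vee)\cong\Ext^i_S(M,S)\quad\text{for all }i\:.
\end{equation}
The converse in (a) follows from \ref{gdim}(a) and Lemma~\ref{lem:tac}.

Call a complex $U$ \emph{special} if its terms are direct sums of copies of $E$ and both $U$ and $\Hom_R(E,U)$ are acyclic. Let $\mathcal C$ be the class of direct summands of cycle modules of special complexes. Assume that $M^\vee\cong\Cy_0(T)$ with $T$ totally acyclic. By \ref{acyclic} the complex $U=\Gamma_\p\Hom_R(R_\p,T)$ is acyclic. Its terms are direct sums of copies of $E$, and one has $\Hom_R(E,U)\cong\Hom_R(E,T)$ and $\Cy_0(U)\cong M^\vee$. Thus $M^\vee$ belongs to $\mathcal C$.

Every $C\in\mathcal C$ satisfies $\Ext_R^{>0}(E,C)=0$ and is a quotient of a direct sum of copies of $E$. Call $\pi\colon E^{(X)}\to C$ a \emph{precover} if $\Hom_R(E,\pi)$ is surjective; then $\pi$ itself is surjective. We claim that $\Ker\pi$ is in $\mathcal C$. Write $C\oplus C'=\Cy_0(U)$ with $U$ special, and choose a precover $\pi'\colon E^{(X')}\to C'$. Each of the surjections $\pi\oplus\pi'$ and $U_1\to\Cy_0(U)$ factors through the other, so their pullback yields
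\begin{equation*}
\Ker\pi\oplus\Ker\pi'\oplus U_1\cong\Cy_1(U)\oplus E^{(X)}\oplus E^{(X')}\:.
\end{equation*}
The right-hand side is a cycle module of a special complex, which proves the claim.

The $S$-module $\Hom_R(E,M^\vee)\cong M^*$ is finitely generated. Hence there is a precover $E^{n_0}\to M^\vee$ with $n_0$ finite, and its kernel is an artinian $S$-module in $\mathcal C$. Iterate and dualize to get an exact sequence $0\to M\to S^{n_0}\to S^{n_1}\to\cdots$. By \eqref{eq:ext} each of its cycle modules $N$ has $\Ext^{>0}_S(N,S)=0$. Splicing it with $L$ shows that $M$ is totally reflexive.
\end{proof}

\section{The dualizing complex}

\noindent
In this section $(S,\n,k)$ is a local ring with a normalized dualizing complex $D$. The injective hull of $k$ is $E$, and $(-)^\vee$ is $\Hom_S(-,E)$.

\begin{ipg}
\label{dc}
We recall some standard facts; see \cite[ch.~V]{Har} and \cite[appx.]{Chr}. The functor $\RHom_S(-,D)$ is a duality on complexes with bounded and finitely generated homology. A shift of $D_\p$ is a normalized dualizing complex for $S_\p$, and $S$ is Gorenstein if and only if $D$ is a shift of $S$. For a finitely generated module $M$ there are isomorphisms
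\begin{equation}
\label{eq:dc}
\RG\RHom_S(M,D)\simeq M^\vee\quad\text{and}\quad M\Ltp_SD\simeq\RHom_S(\RHom_S(M,S),D)\:.
\end{equation}
Local duality reads $\Ho_i(D)^\vee\cong\Ho^i_\n(S)$. Thus the lowest non-zero homology module of $D$ is
\begin{equation*}
K=\Ho_d(D)\:,\quad\text{where }d=\depth S\:.
\end{equation*}
\end{ipg}

The next result is the core of the paper. Symmetric and antisymmetric tensors have been used before to study the tensor square of a canonical module; see Huneke, \c{S}ega, and Vraciu~\cite{HSV} and Lyle, Monta\~no, and Sather-Wagstaff~\cite{LMS}.

\begin{prp}
\label{prp:K}
If $K$ is totally reflexive, then $S$ is Gorenstein.
\end{prp}

\begin{proof}
If $x\in\n$ is $S$-regular, then $\Sigma^{-1}(S/(x)\Ltp_SD)$ is a normalized dualizing complex for $S/(x)$. Its lowest homology module is $K/xK$, which is totally reflexive over $S/(x)$. We may therefore assume that $d=0$.

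Set $\Gamma=\Ho^0_\n(S)$. The modules $\Gamma$ and $K$ are non-zero and of finite length, and there is a perfect pairing $\langle-,-\rangle\colon\Gamma\times K\to E$. Every homomorphism from a module $X$ of finite length to $S$ has its image in $\Gamma$. Hence there is an isomorphism
\begin{equation}
\label{eq:star}
X^*\longrightarrow(X\otimes_SK)^\vee\quad\text{given by}\quad u\longmapsto\bigl(x\otimes y\mapsto\langle u(x),y\rangle\bigr)\:.
\end{equation}
For $X=K$ it identifies $K^*$ with the module of $E$-valued bilinear forms on $K$. Interchanging the arguments defines an automorphism $\sigma$ of $K^*$ with
\begin{equation}
\label{eq:flip}
\langle(\sigma u)(x),y\rangle=\langle u(y),x\rangle\quad\text{for all }u\in K^*\text{ and }x,y\in K\:.
\end{equation}

We first show that the evaluation map $K^*\otimes_SK\to S$ is injective. By \eqref{eq:star} with $X=K^*$, every homomorphism $K^*\otimes_SK\to E$ has the form $u\otimes x\mapsto\langle\xi(u),x\rangle$ for some $\xi\in K^{**}$. As $K$ is reflexive and $\sigma$ is invertible, there is a $y\in K$ with $\xi(u)=(\sigma u)(y)$ for all $u$. By \eqref{eq:flip} the homomorphism is then $u\otimes x\mapsto\langle u(x),y\rangle$, and it vanishes on the kernel of the evaluation map. Since $E$ is a cogenerator, that kernel is zero.

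Next we show that $K$ is cyclic. By reflexivity there is an endomorphism $\varphi$ of $K$ with $\sigma u=u\varphi$ for all $u\in K^*$. The tensors $\sigma u\otimes x$ and $u\otimes\varphi(x)$ have the same evaluation, so they are equal. Thus $\sigma\otimes1=1\otimes\varphi$ holds on $(K^*/\n K^*)\otimes_k(K/\n K)$. Both factors are non-zero, so $\varphi$ acts on $K/\n K$ as a scalar $\lambda$. Let $\beta$ be any $k$-bilinear form on $K/\n K$. View it as a form on $K$ with values in the socle of $E$, and let $u$ be the corresponding element of $K^*$. Then one has
\begin{equation*}
\beta(y,x)=\langle(\sigma u)(x),y\rangle=\langle u(\varphi(x)),y\rangle=\lambda\beta(x,y)\:.
\end{equation*}
If $x$ and $y$ were linearly independent in $K/\n K$, one could choose $\beta$ with $\beta(x,y)=0$ and $\beta(y,x)\ne0$. Hence $K$ is cyclic.

Now $K\cong S/J$ with $J=\ann K=\ann\Gamma$. The ideal $(0:J)\cong K^*$ has finite length and contains $\Gamma$, so it equals $\Gamma$. Thus $\Gamma$ is totally reflexive, and $S/\Gamma$ has finite G-dimension. If $S/\Gamma$ were non-zero, it would have positive depth, which contradicts \ref{gdim}(b). Therefore $S=\Gamma$ is artinian and $E\cong K$ is cyclic; that is, $S$ is Gorenstein.
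\end{proof}

\begin{cor}
\label{cor:lc}
A local ring $(R,\m)$ of depth $d$ is Gorenstein if and only if\/ $\Ho^d_\m(R)$ is Gorenstein injective.
\end{cor}

\begin{proof}
If $R$ is Gorenstein, then this module is injective. For the converse let $S$ be the completion of $R$. One has $\Ho^d_\m(R)\cong K^\vee$, so Lemma~\ref{lem:matlis}(a) and Proposition~\ref{prp:K} apply.
\end{proof}

\begin{ipg}
\label{t}
The complex $\RHom_S(D,S)$ has non-zero homology, as one sees by localizing at a minimal prime. Set
\begin{equation*}
H^i=\Ext^i_S(D,S)\quad\text{and}\quad t=\inf\{\,i\mid H^i\ne0\,\}\:.
\end{equation*}
Let $P\to D$ be a minimal free resolution. It starts in degree $d$, so one has $t\ge d$ and $H^d\cong K^*$. In particular, $t=d$ holds if $d=0$ or if $S$ is Cohen--Macaulay. With $C$ the cokernel of $P_d^*\to P_{d+1}^*$, there are exact sequences
\begin{equation}
\label{eq:C}
0\to H^d\to P_d^*\to P_{d+1}^*\to C\to0\quad\text{and}\quad0\to H^{d+1}\to C\to P_{d+2}^*\:.
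\end{equation}
\end{ipg}

Case (2) of the next theorem concerns the dual of a canonical module. Homological dimensions of that module have been studied before, for instance by Dey and Ghosh~\cite{DG}, and we claim no novelty for this case.

\begin{thm}
\label{thm:ext}
Assume that $H^t$ is totally reflexive. Under each of the following conditions $S$ is Gorenstein.
\begin{itemize}
\item[\rm(1)] $\depth S=0$.
\item[\rm(2)] $S$ is Cohen--Macaulay.
\item[\rm(3)] $H^{t+1}$ is totally reflexive.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prp:K} it is enough to prove that $K$ is totally reflexive. If $d=0$, then $t=0$, and $C$ has finite G-dimension by \eqref{eq:C}. By \ref{gdim}(b,c) the modules $C$ and $K$ are totally reflexive.

Now let $d\ge1$, so that (2) or (3) holds, and argue by induction on $\dim S$. Set $H=H^t$. For a prime $\p\ne\n$ in $\Supp H$, the module $H_\p$ is the first non-zero cohomology module of $\RHom_{S_\p}(D_\p,S_\p)$. The hypotheses therefore pass to $S_\p$, and the induction hypothesis yields
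\begin{equation}
\label{eq:loc}
D_\p\simeq\Sigma^tS_\p\quad\text{for all }\p\in\Supp H\setminus\{\n\}\:.
\end{equation}

\emph{The case $t=1$.} Here $d=1$, and $C$ has finite G-dimension by \eqref{eq:C}. Under (3), the second sequence in \eqref{eq:C} shows that $C$ has no non-zero submodule of finite length. Under (2), the canonical module $K$ and its dual $H$ have full support. By \eqref{eq:loc} the kernel of $K\to K^{**}$ then has finite length, so it is zero, and $\Ext^1_S(C,S)=0$. In either case $C$ and $K$ are totally reflexive by \ref{gdim}(b,c).

\emph{The case $t\ge2$.} Set $Y=\Sigma^{-t}(H\Ltp_SD)$. Let $f\colon Y\to S$ be adjoint to the canonical morphism $\Sigma^{-t}H\to\RHom_S(D,S)$. Let $\p\ne\n$ be a prime. If $\p$ is in $\Supp H$, then $f_\p$ is an isomorphism by \eqref{eq:loc}; otherwise $Y_\p\simeq0$. In particular, $\Ho_i(Y)$ has finite length for $i\ne0$. As $H$ is totally reflexive, \eqref{eq:dc} gives
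\begin{equation}
\label{eq:Y}
Y\simeq\Sigma^{-t}\RHom_S(H^*,D)\quad\text{and}\quad\RG Y\simeq\Sigma^{-t}(H^*)^\vee\:.
\end{equation}
Hence $\Ho^j_\n(Y)=0$ holds for $j\le1$. If $\Ho_i(Y)$ were non-zero for some $i>0$, then the largest such $i$ would give $\Ho^{-i}_\n(Y)\ne0$. Thus, with $N=\Ho_0(Y)$, there is a triangle $N\to Y\to Y'\to\Sigma N$ in which $Y'$ has homology only in negative degrees. It yields $\Ho^j_\n(N)=0$ for $j\le1$; that is, $\depth_SN\ge2$.

The kernel of the composite $N\to Y\to S$ has finite length, so it is zero, and we regard $N$ as an ideal. Because $H\ne0$ is torsionless and $d\ge1$, the support of $H$ contains a prime other than $\n$. Hence $N\ne0$. Suppose that $N$ is a proper ideal. At each prime $\p\ne\n$ the ideal $N_\p$ is $0$ or $S_\p$, so $N+\ann N$ is $\n$-primary. Therefore $N$ contains an $N$-regular sequence of length two, and $\Ext^1_S(S/N,N)=0$. This makes $N$ a proper non-zero direct summand of the local ring $S$, which is absurd.

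Thus $N=S$, and $S$ is a direct summand of $Y$. Apply $\RHom_S(-,D)$ and use \eqref{eq:Y} to see that $D$ is a direct summand of $\Sigma^tH^*$. Hence $K$ is a direct summand of $H^*$, and so it is totally reflexive.
\end{proof}

\section{Tensor products}

\noindent
We return to an arbitrary commutative noetherian ring $R$ and start by computing some torsion products.

\begin{ipg}
\label{tor}
For distinct primes $\p$ and $\q$ one has $\Tor^R_i(E(\p),E(\q))=0$ for all $i$. Indeed, an element that lies in just one of the two primes acts on this module both invertibly and locally nilpotently.

Fix a prime $\p$ of height $h$. Let $(S,\n)$ be the completion of $R_\p$, let $D$ be its normalized dualizing complex, and set $E=E(\p)$. For $\n$-torsion $S$-modules, flat base change shows that torsion products over $R$ and over $S$ agree. If $B$ is such a module, then $X\Ltp_SB\simeq\RG X\Ltp_SB$ holds for every $S$-complex $X$. Since $\RG D\simeq E$, one gets $E\Ltp_SE\simeq D\Ltp_SE\simeq\RHom_S(D,S)^\vee$, and hence
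\begin{equation}
\label{eq:EE}
\Tor^R_i(E,E)\cong\Ext^i_S(D,S)^\vee\:.
\end{equation}
If $R_\p$ is Cohen--Macaulay, this module is zero for $i<h$. If $R_\p$ is Gorenstein, it is $E$ for $i=h$ and zero otherwise.

Assume that $R_\p$ is Gorenstein, and let $M$ and $N$ be maximal Cohen--Macaulay $S$-modules. One has $(M^*)^\vee\simeq M\Ltp_SE\simeq\Sigma^h\RG M$, and the same argument gives
\begin{equation}
\label{eq:MN}
\Tor^R_i((M^*)^\vee,N^\vee)\cong\Ext^{i-h}_S(M,N)^\vee\:.
\end{equation}
\end{ipg}

\begin{thm}
\label{thm:tensor}
The following conditions are equivalent.
\begin{itemize}
\item[$(i)$] $R$ is generically Gorenstein.
\item[$(ii)$] $G\otimes_RG'$ is Gorenstein injective whenever $G$ and $G'$ are.
\item[$(iii)$] $I\otimes_RI'$ has finite Gorenstein injective dimension for all injective modules $I$ and $I'$.
\end{itemize}
\end{thm}

\begin{proof}
It is clear that $(ii)$ implies $(iii)$.

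$(iii)\Rightarrow(i)$: Let $\p\in\Ass R$, so that the completion $S$ of $R_\p$ has depth zero. By \eqref{eq:EE} and Lemma~\ref{lem:matlis}(b) the module $\Ext^0_S(D,S)$ has finite G-dimension. It is totally reflexive by \ref{gdim}(b). By Theorem~\ref{thm:ext}(1) the ring $S$ is Gorenstein, and so is $R_\p$.

$(i)\Rightarrow(ii)$: The associated primes of $R$ are minimal, and the total ring of fractions $Q$ is artinian Gorenstein. Splicing a projective and an injective resolution exhibits any $Q$-module as a cycle module of an acyclic complex of injective $Q$-modules. By Lemma~\ref{lem:tac} every $Q$-module is therefore Gorenstein injective over $R$.

The modules $G$ and $G'$ are quotients of injective modules, so they are divisible by non-zerodivisors. Let $G_0$ be the kernel of $G\to Q\otimes_RG$. Divisibility of $G'$ gives $G_0\otimes_RG'=0$, and divisibility of $G$ makes $G/G_0$ a $Q$-module. Hence $G\otimes_RG'\cong(G/G_0)\otimes_RG'$ is a $Q$-module.
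\end{proof}

\section{Torsion products}

\noindent
We begin with torsion products of injective modules.

\begin{thm}
\label{thm:inj}
The ring $R$ is Gorenstein if and only if\/ $\Tor^R_i(I,I')$ is Gorenstein injective for all injective modules $I,I'$ and all $i\ge0$.
\end{thm}

\begin{proof}
If $R$ is Gorenstein, then these modules are injective by \ref{tor}. For the converse let $S$ be the completion of a local ring $R_\p$. By \eqref{eq:EE} and Lemma~\ref{lem:matlis}(a) all the modules $\Ext^i_S(D,S)$ are totally reflexive. Now Theorem~\ref{thm:ext}(3) shows that $S$ is Gorenstein.
\end{proof}

\begin{ipg}
\label{split}
Let $R$ be Cohen--Macaulay with $R_\q$ regular for all primes $\q$ of height one. A minimal prime $\p$ that is not maximal lies in a prime of height one, so $R_\p$ is a field. A prime that is both minimal and maximal gives an artinian direct factor of $R$. Thus $R$ is the product of an artinian ring and a ring that is regular at all primes of height at most one.
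\end{ipg}

The proof of the next theorem treats one prime at a time. This is also the idea behind the filtrations in \cite{EH,FSW}.

\begin{thm}
\label{thm:low}
Let $R$ be Cohen--Macaulay and let $n\ge2$. The following conditions are equivalent.
\begin{itemize}
\item[$(i)$] $\Tor^R_i(G,G')$ is Gorenstein injective for all Gorenstein injective modules $G,G'$ and all $i\le n$.
\item[$(ii)$] Each local ring $R_\p$ of dimension at most $n$ is regular, or Gorenstein of dimension $0$, or Gorenstein of dimension $n=2$.
\end{itemize}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$: Let $\p$ have height $h\le n$ and let $S$ be the completion of $R_\p$. By \eqref{eq:EE}, Lemma~\ref{lem:matlis}(a), and Theorem~\ref{thm:ext}(2), the ring $S$ is Gorenstein. Assume that $h\ge1$ and that $S$ is not regular. Let $M$ be the $h^{\rm th}$ syzygy of the residue field, and choose an exact sequence $0\to N\to L\to M\to0$ with $L$ finitely generated and free. The modules $M$ and $N$ are maximal Cohen--Macaulay. As $M$ is free on the punctured spectrum but not free, $\Ext^1_S(M,N)$ is non-zero and of finite length.

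By \eqref{eq:MN} and Lemma~\ref{lem:matlis}(a), the module $\Ext^j_S(M,N)$ is maximal Cohen--Macaulay or zero for each $j\le n-h$. This forces $h=n$, and it shows that $\Hom_S(M,N)$ has depth at least $h$. Consider the exact sequence
\begin{equation*}
0\to\Hom_S(M,N)\to\Hom_S(L,N)\to\Hom_S(N,N)\to\Ext^1_S(M,N)\to0\:.
\end{equation*}
If $h\ge3$, then the image of the middle map has depth at least $2$. Since $\Hom_S(N,N)$ has positive depth, so does $\Ext^1_S(M,N)$, a contradiction. Hence $h=n=2$.

$(ii)\Rightarrow(i)$: Every module over an artinian Gorenstein ring is Gorenstein injective. By \ref{split} we may thus assume that $R_\p$ is regular for $\hgt\p<n$.

For a module or complex $X$ set $X(\p)=\Gamma_\p(X_\p)$. Let $J$ and $J'$ be injective modules and let $q\le n$. By \ref{tor} the module $\Tor^R_q(J,J')$ is a direct sum of modules $E(\p)$ with $\hgt\p=q$. It is therefore naturally the direct sum of its localizations at these primes. Again by \ref{tor}, for such a prime the inclusions $J(\p)\subseteq J_\p$ and $J'(\p)\subseteq J'_\p$ induce an isomorphism on $\Tor_q$. This gives a natural isomorphism
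\begin{equation}
\label{eq:sum}
\Tor^R_q(J,J')\cong\bigoplus_{\hgt\p=q}\Tor^R_q(J(\p),J'(\p))\:.
\end{equation}

Let $T$ and $T'$ be totally acyclic complexes with cycle modules $G$ and $G'$. Their left halves are resolutions $I\to G$ and $I'\to G'$ by injective modules. There is a first quadrant spectral sequence
\begin{equation*}
\mathrm E^2_{p,q}=\Ho_p\bigl(\Tot\Tor^R_q(I,I')\bigr)\;\Longrightarrow\;\Tor^R_{p+q}(G,G')\:,
\end{equation*}
where $\Tor_q^R$ is applied term by term. By \eqref{eq:sum}, each row $q\le n$ is a direct sum indexed by the primes of height $q$.

The complexes $T(\p)$ and $T'(\p)$ are acyclic by \ref{acyclic}(b). If $R_\p$ is regular, they are contractible. In that case $I(\p)$ and $I'(\p)$ are homotopy equivalent to direct sums of copies of $E(\p)$ placed in degree $0$. The summand of $\mathrm E^2_{p,q}$ indexed by $\p$ is then zero for $p>0$ and injective for $p=0$. In particular, $\mathrm E^2_{p,q}=0$ holds when $p>0$ and $q<n$. For $i\le n$ it follows that
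\begin{equation*}
\Tor^R_i(G,G')\cong\mathrm E^2_{0,i}\cong\bigoplus_{\hgt\p=i}C^\p\:,
\end{equation*}
where $C^\p$ is the cokernel of a map between direct sums of copies of $E(\p)$.

If $R_\p$ is regular, then $C^\p$ is injective. Otherwise $R_\p$ is Gorenstein of dimension $2$, and the second cosyzygy $C^\p$ is Gorenstein injective over $R_\p$ by \ref{gi}. In either case $C^\p$ is a cycle module of an acyclic complex of injective $R_\p$-modules. The direct sum of these complexes is totally acyclic over $R$ by Lemma~\ref{lem:tac}. Hence $\Tor^R_i(G,G')$ is Gorenstein injective.
\end{proof}

\begin{cor}
\label{cor:all}
For a commutative noetherian ring $R$ the following conditions are equivalent.
\begin{itemize}
\item[$(i)$] $\Tor^R_i(G,G')$ is Gorenstein injective for all Gorenstein injective modules $G,G'$ and all $i\ge0$.
\item[$(ii)$] $R$ is the product of a regular ring and an artinian Gorenstein ring.
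\end{itemize}
\end{cor}

\begin{proof}
Each condition forces $R$ to be Gorenstein; for $(i)$ this is Theorem~\ref{thm:inj}. Now apply Theorem~\ref{thm:low} for every $n\ge3$ and use \ref{split}.
\end{proof}

\end{document}
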